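\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Counting cographs through common neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kohayakawa, Nagle, R\"odl, and Schacht conjectured that a graph whose large vertex subsets all have density at least $d$ contains asymptotically at least as many copies of each fixed graph as a random graph of density $d$. Hyunwoo Lee recently proved this for cographs, deducing it from a closure theorem for generalized joins of graphs and hypergraphs. We give a short, self-contained proof of these results that uses no form of Reiher's inequality, no auxiliary hypergraphs, and no graph limits. For cographs it also gives an explicit error term.
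\end{abstract}

\section{Introduction}\label{sec:intro}

How many copies of a fixed graph $F$ must a graph $G$ contain if none of its large vertex subsets is sparse? Let $t(F,G)$ be the number of homomorphisms from $F$ to $G$, and put $q(F,G)\defeq t(F,G)/v(G)^{v(F)}$. For $0<\rho,d<1$, call $G$ \emph{$(\rho,d)$-dense} if $2e(G[U])\ge d|U|^2$ whenever $U\subseteq V(G)$ and $|U|\ge\rho v(G)$. Quasirandom graphs of density $d$ have $q(F,G)=d^{e(F)}+o(1)$~\cite{CGW}, and the following conjecture predicts that no locally dense graph does substantially worse.

\begin{conjecture}[Kohayakawa, Nagle, R\"odl, and Schacht~\cite{KNRS}]\label{conj:KNRS}
Given a graph $F$ and $0<d,\ve<1$, there is $\rho>0$ such that every $(\rho,d)$-dense graph $G$ satisfies $q(F,G)\ge d^{e(F)}-\ve$.
\end{conjecture}

A graph $F$ for which this holds is called \emph{KNRS}. Complete multipartite graphs~\cite{KNRS}, odd cycles~\cite{Reiher}, unicyclic graphs and cycles with a chord~\cite{JLee} are KNRS. Further examples come from gluing~\cite{BSW,JLee,Li} and subdividing~\cite{CLM}. H.~Lee~\cite{HLee} recently added all \emph{cographs} to this list. These are the graphs with no induced path on four vertices or, equivalently, the graphs built from single vertices by disjoint unions and joins~\cite{CLS}. We prove his theorem in the following explicit form.

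\begin{theorem}\label{thm:cograph}
If $F$ is a cograph and $G$ is a $(\rho,d)$-dense graph, then
\[
    q(F,G)\ge d^{e(F)}-\tfrac12 v(F)\rho^2 .
\]
In particular, all cographs are KNRS.
\end{theorem}

Lee's main result concerns a more general join, which makes sense for $k$-uniform hypergraphs ($k$-graphs) for any $k\ge2$.

\begin{definition}[\cite{HLee}]
Let $F_1,F_2,F_{uv}$ be $k$-graphs, the last with two distinct labelled vertices $u,v$. To form $J(F_1,F_2;F_{uv})$, start with the disjoint union of $F_1$ and $F_2$. For each $(i,j)\in V(F_1)\times V(F_2)$, add a new copy of $F_{uv}$ and identify its vertices $u$ and $v$ with $i$ and $j$, respectively.
\end{definition}

\begin{theorem}[Lee~\cite{HLee}]\label{thm:graph}
If the graphs $F_1$, $F_2$ and $F_{uv}$ are KNRS, then so is $J(F_1,F_2;F_{uv})$.
\end{theorem}

The proof in~\cite{HLee} counts copies of $F_1$ and $F_2$ with weights on the vertices of the host. For this it extends Reiher's weighted inequality~\cite[Lemma~2.1]{Reiher} to hypergraphs by a variational argument, encodes the copies of $F_i$ in an auxiliary weighted $v(F_i)$-graph, and shows that this hypergraph is locally dense. For graphs, one could instead use the vertex-weighted counting lemma of Brada\v{c}, Sudakov, and Wigderson~\cite[Lemma~2.10]{BSW}, whose gluing theorem already covers the case $v(F_2)=1$. That lemma rests on the translation of Conjecture~\ref{conj:KNRS} to graphons and on a graphon version of Reiher's inequality.

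We show that vertex weights can be avoided altogether. In an ordinary join, once one side is embedded, the other side ranges over a common neighbourhood. This is just a vertex subset, so the KNRS property applies to it directly. The same is true when the two sides are linked by the arcs of an \emph{arbitrary digraph} on the host's vertex set, and a single random digraph can stand in for all the copies of $F_{uv}$.

Passing to neighbourhoods is the idea of the folklore proof for cliques (see~\cite{KNRS,JLee}), and sampling a random graph from edge weights is a standard device (see~\cite{Lovasz}). We also keep the outline of~\cite{HLee}, in which $F_1$ and $F_2$ are handled one at a time and the remainder is counted by convexity. Our contribution is the reduction to digraphs, which removes the need for the weighted machinery.

\section{Extensions to hypergraphs}\label{sec:hypergraphs}

Our argument does not need hypergraphs to treat graphs, but it proves Lee's hypergraph theorem with no extra work, so we present it in that setting.

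A \emph{weighted $k$-graph} $H$ on an $n$-element set $V$ assigns a number $H(e)\in[0,1]$ to each $k$-subset $e$ of $V$. We set $H(e)\defeq0$ when $|e|<k$. For a $k$-graph $F$ and a map $x\colon V(F)\to V$, define
\[
    w_F(x)\defeq\prod_{e\in E(F)}H(x(e)),\qquad
    t(F,H)\defeq\sum_{x\colon V(F)\to V}w_F(x),\qquad
    q(F,H)\defeq\frac{t(F,H)}{n^{v(F)}}.
\]
We always assume $v(F)\ge1$ and view $x$ as a tuple in $V^{v(F)}$. Write $H[U]$ for the restriction of $H$ to $U\subseteq V$. We call $H$ \emph{$(\rho,d)$-dense} if $k!\sum_{e\in\binom Uk}H(e)\ge d|U|^k$ whenever $|U|\ge\rho n$. Following~\cite{HLee}, a $k$-graph $F$ is \emph{KNRS} if for all $0<d,\ve<1$ there is $\rho>0$ such that $q(F,H)\ge d^{e(F)}-\ve$ for all $(\rho,d)$-dense weighted $k$-graphs $H$.

Decreasing $\rho$ only strengthens denseness. Moreover, a single vertex spans no edge, so every $(\rho,d)$-dense host satisfies
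\begin{equation}\label{eq:large}
    n>1/\rho .
\end{equation}
Hence it makes no difference whether the KNRS property is required of all hosts or only of large ones.

\begin{theorem}[Lee~\cite{HLee}]\label{thm:hypergraph}
If the $k$-graphs $F_1$, $F_2$ and $F_{uv}$ are KNRS, then so is $J(F_1,F_2;F_{uv})$.
\end{theorem}

\section{Locally dense hypergraphs}\label{sec:lemmas}

Fix $0<d<1$, and let $H$ be a weighted $k$-graph on an $n$-element set $V$. The \emph{deficit} of a $k$-graph $F$ in $H$ is the least number $\Delta(F)\ge0$ such that
\begin{equation}\label{eq:deficit}
    t(F,H[U])\ge d^{e(F)}|U|^{v(F)}-\Delta(F)\,n^{v(F)}\qquad\text{for all }U\subseteq V.
\end{equation}

\begin{lemma}\label{lem:deficit}
Let $F$ be KNRS and $0<\ve<1$. If $\rho$ is small enough in terms of $F,d,\ve$, then $\Delta(F)\le\ve$ in every $(\rho,d)$-dense $H$.
\end{lemma}

\begin{proof}
Let $\theta$ be the value of $\rho$ that the KNRS property gives for $d$ and $\ve$, and let $\rho\le\ve\theta$. If $|U|\ge\ve n$, then $H[U]$ is $(\theta,d)$-dense, so $t(F,H[U])\ge(d^{e(F)}-\ve)|U|^{v(F)}$. If $|U|<\ve n$, then $d^{e(F)}|U|^{v(F)}-\ve n^{v(F)}<0$.
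\end{proof}

A \emph{digraph} on $V$ is any set $D\subseteq V\times V$, with loops allowed. Given $r,s\ge1$, put
\[
    B(D)\defeq\{(x,y)\in V^r\times V^s:\ (x_i,y_j)\in D\text{ for all }i,j\}.
\]
The next lemma assumes no relation between $D$ and $H$. Its second part is the classical convexity count that goes back to K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:digraph}
Let $F_1$ and $F_2$ be $k$-graphs on $r$ and $s$ vertices, respectively. Every digraph $D$ on $V$ satisfies
\begin{enumerate}
    \item[\textup{(a)}] $\displaystyle\sum_{(x,y)\in B(D)}w_{F_1}(x)w_{F_2}(y)\ge d^{e(F_1)+e(F_2)}|B(D)|-\bigl(\Delta(F_1)+\Delta(F_2)\bigr)n^{r+s}$;
    \item[\textup{(b)}] $|B(D)|\ge(|D|/n^2)^{rs}\,n^{r+s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the common neighbourhoods
\[
    N^-(y)\defeq\{a\in V:(a,y_j)\in D\text{ for all }j\},\qquad
    N^+(x)\defeq\{b\in V:(x_i,b)\in D\text{ for all }i\}.
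\]
The three conditions $(x,y)\in B(D)$, $x\in N^-(y)^r$ and $y\in N^+(x)^s$ are equivalent. Writing $w_i\defeq w_{F_i}$ and $p_i\defeq d^{e(F_i)}$, we therefore have
\begin{multline*}
    \sum_{(x,y)\in B(D)}\bigl(w_1(x)w_2(y)-p_1p_2\bigr)\\
    =\sum_{y\in V^s}w_2(y)\sum_{x\in N^-(y)^r}\bigl(w_1(x)-p_1\bigr)
    +\sum_{x\in V^r}p_1\sum_{y\in N^+(x)^s}\bigl(w_2(y)-p_2\bigr).
\end{multline*}
By~\eqref{eq:deficit}, the inner sums are at least $-\Delta(F_1)n^r$ and $-\Delta(F_2)n^s$, respectively. Since $w_2(y),p_1\in[0,1]$, this proves~(a).

For~(b), choose $y\in V^s$ and $a\in V$ uniformly, and let $\deg^+(a)$ be the out-degree of $a$ in $D$. Convexity gives
\[
    \frac{|B(D)|}{n^{r+s}}
    =\E_y\biggl[\Bigl(\frac{|N^-(y)|}{n}\Bigr)^{r}\biggr]
    \ge\biggl(\E_y\frac{|N^-(y)|}{n}\biggr)^{r}
    =\biggl(\E_a\biggl[\Bigl(\frac{\deg^+(a)}{n}\Bigr)^{s}\biggr]\biggr)^{r}
    \ge\Bigl(\frac{|D|}{n^2}\Bigr)^{rs}.\qedhere
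\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For the closure theorems we apply Lemma~\ref{lem:digraph} to a random digraph.

\begin{proof}[Proof of Theorems~\ref{thm:graph} and~\ref{thm:hypergraph}]
Let $J\defeq J(F_1,F_2;F_{uv})$, $r\defeq v(F_1)$ and $s\defeq v(F_2)$, and let $H$ be a weighted $k$-graph on an $n$-element set $V$. For $a,b\in V$, let $K(a,b)\in[0,1]$ be the average of $w_{F_{uv}}$ over the maps that send $u$ to $a$ and $v$ to $b$. The copies of $F_{uv}$ in $J$ share no edges and no unlabelled vertices. Averaging over the images of the unlabelled vertices thus gives
\[
    q(J,H)=\frac1{n^{r+s}}\sum_{(x,y)\in V^r\times V^s}w_{F_1}(x)w_{F_2}(y)\prod_{i,j}K(x_i,y_j).
\]

Form $D$ by including each $(a,b)\in V\times V$ independently with probability $K(a,b)$, so that $\E|D|/n^2=q(F_{uv},H)$. If neither $x$ nor $y$ has a repeated entry, then the $rs$ ordered pairs $(x_i,y_j)$ are distinct, and hence
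\[
    \prod_{i,j}K(x_i,y_j)=\Prob\bigl[(x,y)\in B(D)\bigr].
\]
The other pairs $(x,y)$ make up a proportion at most $\gamma\defeq\bigl(\binom r2+\binom s2\bigr)/n$ of $V^r\times V^s$, and for them the two sides differ by at most $1$. By Lemma~\ref{lem:digraph} and convexity,
\begin{align}
    q(J,H)&\ge\frac1{n^{r+s}}\,\E\biggl[\sum_{(x,y)\in B(D)}w_{F_1}(x)w_{F_2}(y)\biggr]-\gamma\notag\\
    &\ge d^{e(F_1)+e(F_2)}\,\E\bigl[(|D|/n^2)^{rs}\bigr]-\Delta(F_1)-\Delta(F_2)-\gamma\notag\\
    &\ge d^{e(F_1)+e(F_2)}\,q(F_{uv},H)^{rs}-\Delta(F_1)-\Delta(F_2)-\gamma.\label{eq:main}
\end{align}

Now let $H$ be $(\rho,d)$-dense, and write $o(1)$ for quantities that tend to $0$ as $\rho\to0$, uniformly in $H$. By Lemma~\ref{lem:deficit} and~\eqref{eq:large}, the last three terms of~\eqref{eq:main} are $o(1)$. Since $F_{uv}$ is KNRS, $q(F_{uv},H)\ge d^{e(F_{uv})}-o(1)$. As $e(J)=e(F_1)+e(F_2)+rs\,e(F_{uv})$, we obtain $q(J,H)\ge d^{e(J)}-o(1)$, which proves Theorem~\ref{thm:hypergraph}.

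The KNRS hypotheses were applied only to $H$ and its restrictions $H[U]$. The same proof with $k=2$ and $\{0,1\}$-valued hosts therefore gives Theorem~\ref{thm:graph}.
\end{proof}

The join and the disjoint union are the cases in which $F_{uv}$ is an edge or two isolated vertices. Both of these graphs are trivially KNRS, so Theorem~\ref{thm:graph} shows by induction that cographs are KNRS. The following direct proof uses only Lemma~\ref{lem:digraph} and gives the explicit bound.

\begin{proof}[Proof of Theorem~\ref{thm:cograph}]
Let $n\defeq v(G)$. We prove by induction that every cograph $F$ has deficit $\Delta(F)\le v(F)\rho^2/2$ in $G$. Taking $U=V(G)$ in~\eqref{eq:deficit} then gives the theorem.

A single vertex has deficit $0$. Any other cograph $F$ is the disjoint union or the join of cographs $F_1,F_2$ on $r,s\ge1$ vertices. It suffices to show that
\[
    \Delta(F)\le\max\bigl\{\rho^2,\ \Delta(F_1)+\Delta(F_2)\bigr\}.
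\]
Fix $U\subseteq V(G)$. If $|U|<\rho n$, then $d^{e(F)}|U|^{r+s}-\rho^2n^{r+s}<0$, so suppose that $|U|\ge\rho n$.

For a disjoint union, let $D\defeq U\times U$, so that $|B(D)|=|U|^{r+s}$. For a join, let $D$ consist of the ordered pairs of adjacent vertices of $U$. Then $|D|\ge d|U|^2$, and Lemma~\ref{lem:digraph}(b) on the ground set $U$ gives $|B(D)|\ge d^{rs}|U|^{r+s}$. In both cases the sum in Lemma~\ref{lem:digraph}(a) equals $t(F,G[U])$, and so
\[
    t(F,G[U])\ge d^{e(F)}|U|^{r+s}-\bigl(\Delta(F_1)+\Delta(F_2)\bigr)n^{r+s}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Inequality~\eqref{eq:main} holds for all $k$-graphs $F_1,F_2,F_{uv}$ and all hosts, so it gives explicit bounds beyond cographs. For example, let $F_1=K_2$ and $F_2=K_1$, and let $F_{uv}$ be a path with $\ell$ edges from $u$ to $v$. Then $J=C_{2\ell+1}$. In a $(\rho,d)$-dense graph $G$ on $n$ vertices we have $\Delta(K_2)\le\rho^2$ and $\Delta(K_1)=0$, and the Blakley--Roy inequality~\cite{BR} states that $q(F_{uv},G)\ge q(K_2,G)^\ell$. Hence
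\[
    q(C_{2\ell+1},G)\ge d^{2\ell+1}-\rho^2-\frac1n .
\]
This recovers Reiher's theorem on odd cycles~\cite{Reiher} without the weighted inequality that was introduced to prove it.

\begin{thebibliography}{99}

\bibitem{BR}
G.~R. Blakley and P.~Roy, \emph{A H\"older type inequality for symmetric matrices with nonnegative entries}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1244--1245.

\bibitem{BSW}
D.~Brada\v{c}, B.~Sudakov, and Y.~Wigderson, \emph{Counting subgraphs in locally dense graphs}, arXiv:2406.12418 (2024).

\bibitem{CLM}
H.~Chen, Y.~Lin, and J.~Ma, \emph{Kohayakawa--Nagle--R\"odl--Schacht conjecture for subdivisions}, arXiv:2407.10861 (2024).

\bibitem{CGW}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CLS}
D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham, \emph{Complement reducible graphs}, Discrete Appl. Math. \textbf{3} (1981), 163--174.

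\bibitem{KNRS}
Y.~Kohayakawa, B.~Nagle, V.~R\"odl, and M.~Schacht, \emph{Weak hypergraph regularity and linear hypergraphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 151--160.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{HLee}
H.~Lee, \emph{Counting cographs in locally dense graphs}, arXiv:2610.13820 (2026).

\bibitem{JLee}
J.~Lee, \emph{On some graph densities in locally dense graphs}, Random Structures Algorithms \textbf{58} (2021), 322--344.

\bibitem{Li}
R.~Li, \emph{Some advances on the Kohayakawa--Nagle--R\"odl--Schacht conjecture}, arXiv:2612.09732 (2026).

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Large networks and graph limits}, Amer. Math. Soc. Colloq. Publ., vol.~60, American Mathematical Society, 2012.

\bibitem{Reiher}
C.~Reiher, \emph{Counting odd cycles in locally dense graphs}, J. Combin. Theory Ser. B \textbf{105} (2014), 1--5.

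\end{thebibliography}

\end{document}
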